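\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\it #1}\par\smallskip\noindent}
\begin{document}

\begin{center}
{\Large\bf The shape of the fundamental solution of\\[2mm]
the space-time fractional diffusion equation}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the Green function of the diffusion equation with a Riesz--Feller
space derivative of order $\alpha$ and skewness $\theta$, and a Caputo time
derivative of order $\beta$. Mainardi, Luchko and Pagnini showed that it is a
probability density for $\beta\le\max\{1,\alpha\}$. We determine
\emph{its number of modes throughout this range}. For $1<\beta\le\alpha$ there
are exactly two. For $\beta<1$ there are at most two, and the second one
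appears, if at all, precisely above a critical order
$\beta_c\in(1-|\theta|/2,1)$, whose asymptotic behaviour as $\theta\to0$ is
found. We also enter the range where the Green function is known to change
sign. For $\max\{1,\alpha\}<\beta<1+(\alpha-|\theta|)/2$ it is negative on
\emph{exactly one interval}, and for $1<\beta<1+\alpha/2$ its isotropic
counterparts in dimensions two and three vanish on \emph{exactly one sphere}.
The last statement fails in every higher dimension. The proofs rest on a new
factorization of the Mellin transform.
\end{abstract}

\section{Introduction}

The sign of the fundamental solution of fractional diffusion equations has been
examined by several authors, among them Schneider and Wyss \cite{SW}, Fujita
\cite{Fu}, Mainardi, Luchko and Pagnini \cite{MLP}, and Kemppainen \cite{Ke}.
Our purpose is to strengthen the results of \cite{MLP} and \cite{Ke} by counting
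the extrema and the zeros of this solution. The equation is
\begin{equation}\label{eq}
{}_xD^\alpha_\theta\,u(x,t)={}_tD_*^\beta\,u(x,t),\qquad x\in\RR,\quad t>0,
\end{equation}
where ${}_tD_*^\beta$ is the Caputo derivative, ${}_xD^\alpha_\theta$ has the
symbol $-|\kappa|^\alpha\e^{i(\mathrm{sign}\,\kappa)\theta\pi/2}$, and
\begin{equation}\label{par}
0<\alpha\le2,\qquad|\theta|\le\min\{\alpha,2-\alpha\},\qquad0<\beta<2-|\theta|.
\end{equation}
The Green function corresponds to $u(x,0)=\delta(x)$, with $u_t(x,0)=0$ if
$\beta>1$. It has the form $t^{-\gamma}K(x/t^\gamma)$, where
$\gamma=\beta/\alpha$ and $K=K^\theta_{\alpha,\beta}$ is the \emph{reduced Green
function}. We write $K_d(r)$, $r=|x|$, for the Green function at $t=1$ of the
equation in $\RR^d$ with space operator $-(-\Delta)^{\alpha/2}$.

The main conclusion of \cite{MLP} is that $K\ge0$ for
$\beta\le\max\{1,\alpha\}$. The last inequality in \eqref{par} removes from that
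range only the explicit cases $\alpha=\beta=2-|\theta|$, in which the solution
contains a Dirac mass. In \cite{Ke} it is shown that the solution changes sign
if $\theta=0$ and $\beta>\max\{1,\alpha\}$, and also if $d\ge2$ and $\beta>1$.
We shall prove the following statements. A \emph{mode} is a local maximum, an
infinite peak at the origin included.

\medskip\noindent{\bf(A)} {\it Let $0<\beta<1$. If $\theta=0$ or
$|\theta|=2-\alpha$, then $K$ is unimodal. For every other $\theta$ there is a
number $\beta_c=\beta_c(\alpha,\theta)$, with
\[
1-|\theta|/2<\beta_c<1,
\]
such that $K$ is unimodal with mode $0$ for $\beta\le\beta_c$, and has exactly
two modes for $\beta_c<\beta<1$. These are $0$ and a point whose sign is
opposite to that of $\theta$. For fixed $\alpha<2$ we have
$1-\beta_c\sim A_\alpha|\theta|^{3-\alpha}$ as $\theta\to0$, with $A_\alpha$
given in \eqref{Aalpha}.}

\medskip\noindent{\bf(B)} {\it Let $1<\beta<1+(\alpha-|\theta|)/2$; under
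\eqref{par} this includes all of $1<\beta\le\alpha$. On each open half-line $K'$
has exactly one zero, which is simple and is a positive maximum of $K$. If
$\beta>\alpha$, then $K$ has exactly two zeros, both simple, one on each side of
the origin, and it is negative precisely between them.}

\medskip\noindent{\bf(C)} {\it Let $d\in\{2,3\}$ and $1<\beta<1+\alpha/2$. Then
$K_d$ has exactly one zero $r_0>0$. It is simple, $K_d<0$ on $(0,r_0)$, and
$K_d>0$ on $(r_0,\infty)$.}

\medskip
The material is arranged in this way.
Section 2 collects the transforms and two classical tools.
Section 3 reviews the particular cases in which the shape was known.

In Section 4 we prove three elementary inequalities. In Section 5 they lead to
a composition rule for the Green function whose factors have convexity or
monotonicity properties.

Section 6 turns these properties into bounds for the number of zeros, and
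Section 7 deduces (A), (B) and (C).

In Section 8 we show that some restriction on $\beta$ is needed in (B) and that
the restriction on $d$ in (C) is sharp, and we list what remains open.

\section{Notions and notations}

We write $\widetilde f(s)=\int_\RR\e^{-sy}f(y)\,dy$ for the two-sided Laplace
transform. Functions given on $(0,\infty)$ are extended by zero, and their
derivatives are the classical ones unless stated otherwise. The notation
$F\simeq G$ means $F(s)=c_1c_2^{\,s}G(s)$ with $c_1,c_2>0$, so that the originals
differ by a translation and a positive factor. The number of real zeros of $T$,
counted with multiplicity, is $Z(T)$. A function is \emph{completely monotone}
if it is a positive mixture of the exponentials $\e^{-uy}$, $u\ge0$.

\head{The Mellin transform of the Green function}
Since $K^\theta_{\alpha,\beta}(-x)=K^{-\theta}_{\alpha,\beta}(x)$, it is enough
to work on $x>0$. Put
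\[
\rho=\frac{\alpha-\theta}{2\alpha}\in[0,1],\qquad \eta=\frac1\alpha-\rho\ge0 .
\]
If $\rho=0$, then $K=0$ on $x>0$. We therefore assume $\rho>0$. By
\cite[(6.6), (6.14)]{MLP},
\begin{equation}\label{m}
m(s):=\int_0^\infty K(x)\,x^s\,dx
=\rho\,\frac{\Gamma(1-s/\alpha)\,\Gamma(1+s/\alpha)\,\Gamma(1+s)}
{\Gamma(1-\rho s)\,\Gamma(1+\rho s)\,\Gamma(1+\gamma s)}
\end{equation}
for $-\min\{1,\alpha\}<\Re s<\alpha$. By Stirling's formula, $m$ decays on
vertical lines like $\exp[-\pi(2+\theta-\beta)|\Im s|/(2\alpha)]$, up to a power
of $|\Im s|$. Thus $K$ is analytic on $x>0$ and tends to $0$ at infinity. We may
differentiate the inversion integral and shift its contour, locally uniformly in
the parameters. In the variable $y=-\log x$ we get
\begin{equation}\label{T}
T(y):=-x^2K'(x),\qquad\widetilde T(s)=(1+s)\,m(s),\qquad|\Re s|<\alpha .
\end{equation}
If $\eta>0$, the residues at $s=\alpha$ and $s=-\alpha$ give, for some
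$\varepsilon>0$,
\begin{align}
K'(x)&=-x^{-\alpha-2}\Big[\frac{\Gamma(2+\alpha)\sin\pi\alpha\rho}
{\pi\,\Gamma(1+\beta)}+O(x^{-\varepsilon})\Big],&&x\to\infty,\label{inf}\\
K'(x)&=-x^{\alpha-2}\Big[\frac{\Gamma(2-\alpha)\sin\pi\alpha\rho}
{\pi\,\Gamma(1-\beta)}+O(x^{\varepsilon})\Big],&&x\to0^+.\label{zero}
\end{align}
For $d\ge2$ let $T_d(y)=|S^{d-1}|\,r^dK_d(r)$, with $r=\e^{-y}$. The
$H$-function representation of $K_d$, see \cite{Ke}, amounts to
\begin{equation}\label{Td}
\widetilde T_d(s)=2^s\,\frac{\Gamma\big((d+s)/2\big)\,\Gamma(1-s/\alpha)\,
\Gamma(1+s/\alpha)}{\Gamma(d/2)\,\Gamma(1-s/2)\,\Gamma(1+\gamma s)},
\qquad|\Re s|<\alpha .
\end{equation}
For $\alpha=2$ this holds whenever $\Re s>-2$. Finally, for $0<\lambda<1$ the
Wright-type function $M_\lambda$ is a strictly positive probability density on
$(0,\infty)$, with $M_{1/2}(x)=\e^{-x^2/4}/\sqrt\pi$ and, by \cite[(4.28)]{MLP},
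\begin{equation}\label{M}
\int_0^\infty M_\lambda(x)\,x^s\,dx=\frac{\Gamma(1+s)}{\Gamma(1+\lambda s)} .
\end{equation}

\head{The rule of signs}
For $k>0$ and real $E\ne0$, the function $\Gamma(k+Es)$ is the transform of the
rapidly decreasing kernel
\[
W_{k,E}(y)=|E|^{-1}\exp(-ky/E-\e^{-y/E}).
\]
We use the Descartes--Laguerre rule in the following form. \emph{Let $V$ be a
real tempered distribution such that $(y-y_1)\cdots(y-y_n)V$ is a measure of
constant sign, for some real $y_j$. If $W_{k,E}*V\not\equiv0$, then}
\begin{equation}\label{rule}
Z(W_{k,E}*V)\le n .
\end{equation}
Indeed, with $\lambda=\e^{-y/E}$ the convolution equals
$|E|^{-1}\lambda^kF(\lambda)$, where $F(\lambda)$ is the value of $V$ on the test
function $v\mapsto\e^{kv/E}\exp(-\lambda\e^{v/E})$. The operator
$\prod_j(d/d\lambda+\e^{y_j/E})$ multiplies this test function by
$\prod_j(\e^{y_j/E}-\e^{v/E})$, which is $\prod_j(v-y_j)$ times a smooth function
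without zeros. So the image of $F$ either has no zeros or vanishes identically.
In the first case $n$ applications of Rolle's theorem give \eqref{rule}. In the
second case $F$ is an exponential polynomial with real exponents, and has at
most $n-1$ zeros.

\head{Kanter's factorization}
\emph{For $0<t\le1$ and $0<\lambda<1$ there is a completely monotone function
$N$, integrable at the origin, such that}
\begin{equation}\label{kanter}
F(\sigma):=\frac{\Gamma(t+\sigma)}{\Gamma(1+\lambda\sigma)\,
\Gamma(t+(1-\lambda)\sigma)}\simeq\widetilde N(\sigma),\qquad\Re\sigma>0 .
\end{equation}
For $t=1$ the factorization is due to Kanter \cite{Ka} and the complete
monotonicity to Jedidi and Simon \cite{JS}. In general, the series for the
trigamma function gives
$(\log F)''=2\int_0^\infty\varphi(u)(\sigma+u)^{-3}du$, where
\[
\varphi(u)=\lfloor u+1-t\rfloor-\lfloor\lambda u\rfloor
-\lfloor(1-\lambda)u+1-t\rfloor\in\{0,1\}.
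\]
Hence $F\simeq F_0$, with
$F_0(\sigma)=\exp\int_0^\infty[(\sigma+u)^{-1}-(1+u)^{-1}]\,\varphi(u)\,du$.
Any such function with $0\le\varphi\le1$ is a Stieltjes function, that is, a
non-negative constant plus the Laplace transform of a completely monotone
function \cite[Theorems 6.10 and 7.3]{SSV}. Since $1/\sigma\le F_0\le1$ for
$\sigma\ge1$, Stirling's formula shows that $F_0=O(\sigma^{-1/2})$. So the
constant vanishes, which proves \eqref{kanter}.

If $t=1$, then $F(0)$ is finite and $N$ is integrable. For $\eta>0$ the choice
$\sigma=-s/\alpha$, $\lambda=\alpha\rho$ therefore yields
\begin{equation}\label{right}
\frac{\Gamma(1-s/\alpha)}{\Gamma(1-\rho s)}\simeq
\Gamma(1-\eta s)\int_0^\infty\e^{sv}P(v)\,dv,\qquad\Re s\le0,
\end{equation}
with $P$ completely monotone and integrable. For $\eta=0$ the left side is $1$.

\section{Particular cases for the shape of the Green function}

\head{The space-fractional diffusion}
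For $\beta=1$ the function $K$ is a strictly stable density. Its unimodality is
a theorem of Yamazato \cite{Ya}. Simon \cite{Si1} gave another proof through
Kanter's factorization. Kwa\'snicki \cite{Kw} proved the bell shape by writing
the density as the convolution of a variation diminishing kernel with a function
that is completely monotone on each side of the origin. Section 6 borrows its
general scheme from these last two papers.

\head{The time-fractional diffusion}
For $\alpha=2$ we have $K(x)=\frac12M_{\beta/2}(|x|)$. The two travelling maxima
for $\beta>1$ were found by Fujita \cite{Fu} and studied further by Luchko,
Mainardi and Povstenko \cite{LMP}. More generally, $K=M_\gamma/\alpha$ on $x>0$
whenever $\eta=0$.

\head{The neutral-fractional diffusion}
For $\alpha=\beta$ there is the elementary formula \cite[(4.38)]{MLP}
\[
K(x)=\frac1\pi\,\frac{x^{\alpha-1}\sin\pi\alpha\rho}
{1+2x^\alpha\cos\pi\alpha\rho+x^{2\alpha}},\qquad x>0 .
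\]
Luchko located its maxima for $\theta=0$ in \cite{Lu1}, and treated the neutral
equation in higher dimensions in \cite{Lu2}. For $\alpha\neq1$ these are the
Boolean stable densities, whose modes were listed by Hasebe and Sakuma
\cite{HS}. For $\alpha<1$ a positive mode is present exactly when
$\alpha\rho>1/2$ and $\sin\pi\alpha\rho<\alpha$.

\medskip
Apart from these cases and the Gaussian mixtures $\{\theta=0,\ \beta\le1\}$, we
know of no earlier determination of the number of modes. The composition rules
\cite[(6.16)]{MLP} give positivity, but they do not give the shape. They involve
Mellin convolution with $M$ functions, and $M_\lambda$ preserves unimodality
under this operation only for $\lambda\le1/2$, see Simon \cite{Si2}. A different
composition rule is therefore needed.

\section{Auxiliary inequalities}

For $b,y>0$ let
\[
g_b(y)=\frac b{\e^{by}-1},\qquad
w_b(y)=g_b^2+b\,g_b=\frac{b^2}{4\sinh^2(by/2)} .
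\]
The function $S(y)=(1+\e^{-y})^{-2}$ is increasing and log-concave on $\RR$, and
$\e^{-y}S(y)$ is even. Its convolution square on $\RR$ is
\[
p(y):=\int_0^\infty\frac{v\,dv}{(1+v)^2(1+\e^{-y}v)^2}
=\frac{(y-2)+(y+2)\,\e^{-y}}{(1-\e^{-y})^3} .
\]
The functions $p$, $p'=S'*S$ and $p''=S'*S'$ are positive. Also
$\ell(y):=\e^{-y}p(y)$ is even, and it is log-concave because convolution
preserves log-concavity. Hence $\chi:=-\ell'/\ell$ is non-negative and
non-decreasing on $(0,\infty)$. Direct differentiation gives
\begin{equation}\label{der}
\frac{\partial w_b}{\partial b}=-b\,\ell(by),\quad
\frac{\partial^2g_b}{\partial b^2}=y\,\ell(by),\quad
\frac{\partial g_b}{\partial y}=-w_b,\quad
\frac{\partial(g_b/b)}{\partial(1/b)}=y\,w_b .
\end{equation}
In particular $w_b-w_{b'}=\int_b^{b'}u\,\ell(uy)\,du$ is smooth on $[0,\infty)$,
and it decays exponentially together with its derivatives.

\head{The first inequality}
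\emph{For $0<b\le b'\le z$,}
\begin{equation}\label{I1}
\e^{zy}(w_b-w_{b'})\ \text{ \it is non-negative, non-decreasing and convex.}
\end{equation}
This is clear, since the function equals
$\int_b^{b'}u\,\e^{(z-u)y}p(uy)\,du$.

\head{The second inequality}
\emph{For $0<b<b'\le2b$,}
\begin{equation}\label{I2}
\e^{by}(w_b-w_{b'})\ \text{ \it is non-decreasing, with limit $b^2$ at infinity.}
\end{equation}
The limit is evident, and by scaling we may take $b=1$. The derivative in $y$ is
then
\[
\e^y\int_1^{b'}u\,\ell(uy)\,[1-u\chi(uy)]\,du .
\]
The bracket is non-increasing in $u$. Hence, as a function of $b'\in[1,2]$, this
expression attains its minimum at an end point. At $b'=1$ it is zero. At $b'=2$
it is positive, because $\e^y(w_1-w_2)=S(y)$.

\head{The third inequality}
\emph{For $1<z<2$ and $1/z+1/z'=1$,}
\begin{equation}\label{I3}
h(y):=\e^{zy}\Big(\frac{g_z}z+\frac{g_{z'}}{z'}-g_2\Big)
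\ \text{ \it is non-decreasing from $0$ to $1$.}
\end{equation}
The function $h$ is analytic at the origin, and the two limits are immediate.
Fix $y$ and put $Y(b)=w_b-zg_b$. By \eqref{der},
\[
\e^{-zy}h'(y)=Y(2)-\frac{Y(z)}z-\frac{Y(z')}{z'} .
\]
We first check that $Y(z)\le Y(2)$, that is, $g_z^2\le g_2^2+(2-z)g_2$. The left
side is convex in $z$ and the right side is linear. They agree at $z=2$, and at
$z=1$ the inequality reduces to $(\e^y+1)^2\le2(\e^{2y}+1)$.

Thus the affine function $\Lambda$ which agrees with $Y$ at $z$ and $2$ has a
slope $L\ge0$, and $Y'(\xi)=L$ for some $\xi\in(z,2)$. Now
\[
Y''(b)=-\ell(by)\,[1+zy-by\chi(by)],
\]
so $Y'$ is first non-increasing and then non-decreasing, with limit $0$ at
infinity. Therefore $Y'\le L$ on $[\xi,\infty)$, and $Y(z')\le\Lambda(z')$. We
conclude that
\[
\frac{Y(z)}z+\frac{Y(z')}{z'}\le\frac{\Lambda(z)}z+\frac{\Lambda(z')}{z'}
=\Lambda(2)=Y(2),
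\]
which proves \eqref{I3}.

\section{Composition rule for the Green function}

We introduce the \emph{effective order} $\mu$ and its reciprocal,
\begin{equation}\label{mu}
\mu=\gamma-\eta=\rho+\frac{\beta-1}\alpha,\qquad z=\frac1\mu,
\end{equation}
and assume $0<\mu<1$ in this section and the next. Then \eqref{m} can be written
as
\begin{equation}\label{comp}
m(s)=\rho\,\frac{\Gamma(1+s)}{\Gamma(1+\mu s)}\;R(s)\;
\frac{\Gamma(1-s/\alpha)}{\Gamma(1-\rho s)},\qquad
R(s)=\frac{\Gamma(1+s/\alpha)\,\Gamma(1+\mu s)}
{\Gamma(1+\gamma s)\,\Gamma(1+\rho s)} .
\end{equation}
For $T_2$ and $T_3$ we take $\rho=1/2$. By \eqref{T}, \eqref{Td} and the
duplication formula, each of $\widetilde T$, $\widetilde T_2$, $\widetilde T_3$
is
\begin{equation}\label{fact}
\simeq B(s)\,(s+z)\,R(s)\,\frac{\Gamma(1-s/\alpha)}{\Gamma(1-\rho s)},
\end{equation}
where
\[
B(s)=\frac{\Gamma(2+s)}{\Gamma(2+\mu s)}\ \text{ for $T$ and $T_3$},\qquad
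B(s)=\frac{\Gamma(1+s/2)^2}{\Gamma(2+\mu s)}\ \text{ for $T_2$}.
\]
We shall see that the originals of $R$ and $B$ take a simple shape after
multiplication by the same weight $\e^{zy}$.

\head{The factor $R$}
Binet's first formula reads
\begin{equation}\label{binet}
\log\Gamma\Big(1+\frac sb\Big)=\Big(\frac sb+\frac12\Big)\log\frac sb-\frac sb
+\frac{\log2\pi}2+\int_0^\infty\e^{-sy}
\Big(\frac{g_b}b-\frac1{by}+\frac12\Big)\frac{dy}y .
\end{equation}
Since $1/\alpha+\mu=\gamma+\rho$, the terms with $\log s$ cancel in $\log R$. For
$0\le\tau\le\eta$ put $a_\tau=(1/\alpha-\tau)^{-1}$ and
$z_\tau=(\gamma-\tau)^{-1}$, so that $a_\eta=1/\rho$ and $z_\eta=z$. The last
formula in \eqref{der} gives
\begin{equation}\label{R}
R\simeq\exp\widetilde\nu=1+\widetilde I,\qquad
\nu=\int_0^\eta(w_{a_\tau}-w_{z_\tau})\,d\tau,\qquad
I=\sum_{n\ge1}\frac{\nu^{*n}}{n!} .
\end{equation}
The function $I$ is smooth and bounded on $[0,\infty)$, and $I,I'$ are
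integrable. Let $J(y)=\e^{zy}I(y)$. Note that $J=0$ if $\eta=0$.

\medskip\noindent\underline{For the case $\beta\le1$} we have
$a_\tau\le z_\tau\le z$. By \eqref{I1}, the function $\nu_+=\e^{zy}\nu$ is
non-negative, non-decreasing and convex. Smooth functions on $[0,\infty)$ with
these three properties are closed under convolution, because
\[
(u*v)'=u(0)v+u'*v,\qquad(u*v)''=u(0)v'+u'(0)v+u''*v .
\]
Moreover $J=\sum_{n\ge1}\nu_+^{*n}/n!$, so that $J(0)=\nu_+(0)$ and
$J'(0)=\nu_+'(0)+\nu_+(0)^2/2$. We obtain
\begin{equation}\label{Jslow}
J\ge0,\qquad J''\ge0,\qquad J'(0)\ge\tfrac12J(0)^2\qquad(\beta\le1).
\end{equation}

\medskip\noindent\underline{For the case $\beta>1$} we assume $\mu\le2\rho$. Then
$z_\tau<a_\tau\le2z_\tau$ and $\nu\le0$, so the series for $I$ alternates. We use
a differential equation instead. Let $\nu_\tau$ and $I_\tau$ be defined by
\eqref{R} with the upper limit $\eta$ replaced by $\tau$. Then
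\begin{equation}\label{Phi}
(s+z_\tau)\exp\widetilde\nu_\tau(s)=s+c_\tau-\widetilde n_\tau(s),
\end{equation}
where $c_\tau=z_\tau+\nu_\tau(0)\le z_\tau$ and
$n_\tau=-(I_\tau'+z_\tau I_\tau)$. Since $dz_\tau/d\tau=z_\tau^2$, the logarithmic
derivative of \eqref{Phi} with respect to $\tau$ is the transform of
\[
q_\tau=z_\tau^2\,\e^{-z_\tau y}-(w_{z_\tau}-w_{a_\tau}).
\]
By \eqref{I2}, $\e^{z_\tau y}q_\tau$ is non-negative and non-increasing. So
$q_\tau\ge0$ and $q_\tau'+c_\tau q_\tau\le q_\tau'+z_\tau q_\tau\le0$. Inverting
the identity
$\partial_\tau(c_\tau-\widetilde n_\tau)
=\widetilde q_\tau\,(s+c_\tau-\widetilde n_\tau)$, we find
\[
\partial_\tau n_\tau=-(q_\tau'+c_\tau q_\tau)+q_\tau*n_\tau,\qquad n_0=0 .
\]
This is a linear equation in $L^1(0,\infty)$. Its source and its kernel are
non-negative and continuous in $\tau$. All Picard iterates are thus
non-negative, and $n_\eta\ge0$. This means that
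\begin{equation}\label{Jfast}
J(0)\le0,\qquad J'\le0\qquad(\beta>1,\ \mu\le2\rho).
\end{equation}

\head{The factor $B$}
Let $k=\lfloor z\rfloor\ge1$. We claim that
\begin{equation}\label{B}
B(s)\simeq\frac{\Gamma(k+(1-\mu)s)}{\prod_{j=2}^k(s+j)}\;\widetilde N(s+z),
\end{equation}
\emph{where $N$ is completely monotone for $T$ and $T_3$, and $N$ is positive and
non-increasing for $T_2$, provided that $\mu>1/2$ in the latter case.} In both
cases $N$ is smooth on $(0,\infty)$ and integrable at the origin.

For $T$ and $T_3$ we write $\Gamma(2+s)=\Gamma(k+1+s)/\prod_{j=2}^k(s+j)$ and
apply \eqref{kanter} with $\sigma=s+z$, $\lambda=\mu$ and $t=k+1-z$.

For $T_2$ we have $1<z<2$ and $k=1$. By \eqref{binet}, formula \eqref{B} holds
with
\[
\widetilde N(\sigma)=\frac1\sigma\,
\exp\Big(-\int_0^\infty\e^{-\sigma y}\,h(y)\,\frac{dy}y\Big),
\]
where $h$ is the function in \eqref{I3}. Expanding the exponential shows that $N$
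is smooth on $[0,\infty)$ and $N(0)=1$. Differentiation in $\sigma$ gives the
equation $yN=(1-h)*N$, familiar from the theory of self-decomposable laws
\cite{Ya}. At a first zero of $N$ its right side would be positive, by
\eqref{I3}. So $N>0$. Differentiating the equation, we get $yN'=-h'*N\le0$.

\section{Bounds for the number of zeros}

We now combine the factors. The function $Q=N+N*J$ satisfies, for $y>0$,
\[
Q'=N'+J(0)N+N*J',\qquad Q''=N''+J(0)N'+J'(0)N+N*J'' .
\]
If $J=0$, or if \eqref{Jfast} holds, then \emph{$Q$ is non-increasing}. If
\eqref{Jslow} holds and $N$ is completely monotone, then \emph{$Q$ is convex},
because $u^2-J(0)u+J'(0)\ge0$ for every real $u$.

Let $f=\e^{-zy}Q$. This function is integrable on $(0,\infty)$ and bounded away
from a neighbourhood of the origin. Its transform
$\widetilde f(s)=\widetilde N(s+z)\exp\widetilde\nu(s)$ is positive for $s\ge0$.
Define $H\in L^1(\RR)$ by $H=f$ if $\eta=0$, and by
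\[
H(y)=\int_0^\infty f(y+v)\,P(v)\,dv\qquad\text{if }\eta>0,
\]
with $P$ from \eqref{right}. Put $U=\e^{zy}H$. If $\eta>0$, write
$P(v)=\int\e^{-uv}\,\omega(du)$ with $\omega\ge0$. Then
\[
U(y)=\begin{cases}
\displaystyle\int\e^{(z+u)y}\,\widetilde f(u)\,\omega(du),&y<0,\\[3mm]
\displaystyle\int_0^\infty Q(y+v)\,\e^{-zv}P(v)\,dv,&y>0 .
\end{cases}
\]
So, whether or not $\eta=0$, the function $U$ is non-decreasing on $(-\infty,0)$,
and on $(0,\infty)$ it inherits the monotonicity or the convexity of $Q$.

Near the origin $U$ is integrable, and it is monotone on each side. Therefore
$yU(y)\to0$ as $y\to0$, and the distribution $yU'=(yU)'-U$ is a measure with no
atom at $0$. Consider the tempered distribution $V=H'+zH=\e^{-zy}U'$. If $Q$ is
non-increasing, then $yV\le0$. If $Q$ is convex, then either $yV\le0$ or
$y(y-y_1)V\ge0$ for some $y_1\ge0$. Thus \eqref{rule} applies to $V$, with $n=1$
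in the first case and $n\le2$ in the second.

Let $\Theta$ be one of $T,T_2,T_3$. By \eqref{fact}, \eqref{R}, \eqref{B} and
\eqref{right}, up to a translation and a positive factor,
\[
\prod_{j=2}^k\Big(\frac d{dy}+j\Big)\Theta=W_{1,-\eta}*(W_{k,1-\mu}*V),
\]
where the kernel $W_{1,-\eta}$ is omitted if $\eta=0$. By \eqref{rule}, the inner
convolution has at most $n$ zeros. A second use of \eqref{rule}, with the $y_j$
placed at its changes of sign, gives the same bound for the whole right side.
Finally, $\Theta$ and its derivatives are bounded. For a bounded smooth $u$ we
have $\e^{jy}u\to0$ at $-\infty$, so $Z(u)\le Z(u'+ju)$ by Rolle's theorem.
Hence $Z(\Theta)\le n$. We have proved that, for $0<\mu<1$,
\begin{align}
Z(T)&\le2&&\text{if }\beta\le1,\label{Z2}\\
Z(T)&\le1&&\text{if }\eta=0,\text{ or if }\beta>1\text{ and }\mu\le2\rho,
\label{Z1}\\
Z(T_2),\ Z(T_3)&\le1&&\text{if }\beta>1 .\label{Zd}
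\end{align}
In \eqref{Zd} the conditions $1/2<\mu\le2\rho$ hold automatically, since
$\rho=1/2$.

\section{Modes and zeros of the Green function}

We treat in turn the three cases
\[
\text{(i)}\ \ \beta<1,\qquad\text{(ii)}\ \ \beta>1,\qquad
\text{(iii)}\ \ \beta>1,\ d=2,3 .
\]

\head{The case (i): proof of (A)}
For $\beta'<\beta$ the moment functions \eqref{m} differ by the factor
$\Gamma(1+\beta s/\alpha)/\Gamma(1+\beta's/\alpha)$. By \eqref{M}, this is the
moment function of a strictly positive density. In view of \eqref{T}, on $x>0$,
\begin{equation}\label{sub}
(K^\theta_{\alpha,\beta})'\le0\quad\Longrightarrow\quad
(K^\theta_{\alpha,\beta'})'<0\ \text{ for all }\beta'<\beta .
\end{equation}
Next take $\beta=\min\{1,1+\theta/2\}$, so that $\mu=\min\{\rho,1/2\}$. In
\eqref{comp} we write
\[
\frac{\Gamma(1+s)}{\Gamma(1+\mu s)}=\frac{\Gamma(1+s)}{\Gamma(1+s/2)}\cdot
\frac{\Gamma(1+s/2)}{\Gamma(1+\mu s)} .
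\]
The first quotient on the right belongs to the Gaussian $M_{1/2}$. All other
factors of $m$ are moment functions of positive measures, by \eqref{M},
\eqref{Jslow} and \eqref{right}. So $K$ is a scale mixture of Gaussians on
$x>0$. Together with \eqref{sub}, this gives
\begin{equation}\label{mono}
K'<0\ \text{ on }x>0\qquad\text{for }\beta\le\min\{1,1+\theta/2\}.
\end{equation}

This settles $\theta=0$. By symmetry we may now assume $\theta<0$. Applying
\eqref{mono} to $-\theta$, we see that on $x<0$ the function $K$ is increasing or
identically zero.

Let $\theta=\alpha-2$, that is, $\eta=0$. By \eqref{Z1}, on $x>0$ the function $K$
either decreases, or increases and then decreases. It is continuous at $0$ if
$\alpha>1$, and vanishes on $x<0$ if $\alpha=1$. So it is unimodal.

Let finally $\eta>0$. Consider the set of $\beta\in(0,1]$ for which $K'\le0$ on
$x>0$. It is closed in $(0,1]$, and by \eqref{sub} and \eqref{mono} it is an
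interval $(0,\beta_c]$ with $\beta_c\ge1+\theta/2$. For $\beta=1$ the factor
$\Gamma(1+s/\alpha)$ cancels in \eqref{m}, so \eqref{T} extends to
$-2<\Re s<\alpha$. There $\widetilde T$ vanishes at $s=-1/\rho\in(-2,-1]$, and so
$T$ changes sign. Hence $\beta_c<1$.

For $\beta\le\beta_c$ the function $K$ is unimodal with mode $0$. For
$\beta_c\le\beta<1$ we have $1/2\le\mu<1$, so \eqref{Z2} applies. If
$\beta>\beta_c$, then $K'$ is positive somewhere, while it is negative near $0$
and near $\infty$ by \eqref{inf} and \eqref{zero}. It therefore has exactly two
zeros on $x>0$, both simple: a minimum of $K$ followed by a maximum. This maximum
and the origin are the two modes.

As $\beta\downarrow\beta_c$, these zeros stay in a compact subset of
$(0,\infty)$, because \eqref{inf} and \eqref{zero} are locally uniform in
$\beta$. So at $\beta=\beta_c$ the derivative $K'$ has a zero $x_c$, necessarily
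double. By \eqref{mono}, this implies $\beta_c>1+\theta/2$. We have also shown
that \emph{$\beta_c$ is the only $\beta\in(0,1)$ for which the system
$K'(x)=K''(x)=0$ has a solution $x>0$.}

It remains to let $\theta\uparrow0$, with $\alpha<2$ fixed and $\beta=\beta_c$.
Then $\beta_c\to1$. Also $x_c\to0$, by the uniformity of \eqref{inf} and by
\eqref{mono} for $\theta=0$, $\beta=1$. Put
\[
k_0=\frac{\Gamma(2-\alpha)\sin(\pi\alpha/2)}\pi,\qquad
k_1=\frac{\Gamma(1+2/\alpha)}{2\alpha},\qquad
k_2=\frac{\Gamma(1+3/\alpha)}{3\pi} .
\]
For the stable density $L=K^\theta_{\alpha,1}$, Fourier inversion gives
$L'(0)\sim k_1|\theta|$, and $L''(x)\to-k_2$ as $(\theta,x)\to(0,0)$. In the
inversion integral for $K'-L'$ we move the contour to
$\Re s=-\alpha-\varepsilon$. We cross only the pole that produces \eqref{zero}.
By the mean value theorem in $\beta$, the remaining integral is
$O((1-\beta)\,x^{\alpha-2+\varepsilon})$. Hence, as $(\theta,x)\to(0,0)$,
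\[
x^{2-\alpha}K'(x)=x^{2-\alpha}\big[(k_1+o(1))|\theta|-(k_2+o(1))\,x\big]
-(k_0+o(1))(1-\beta_c).
\]
The left side is non-positive at the maximum point of
$x^{2-\alpha}(k_1|\theta|-k_2x)$, and it vanishes at $x_c$. These two facts show
that $k_0(1-\beta_c)$ is asymptotic to the maximum value of that function. So
\begin{equation}\label{Aalpha}
1-\beta_c\sim A_\alpha|\theta|^{3-\alpha},\qquad
A_\alpha=\frac1{k_0}\Big(\frac{2-\alpha}{k_2}\Big)^{2-\alpha}
\Big(\frac{k_1}{3-\alpha}\Big)^{3-\alpha}.
\end{equation}
For instance $A_1=\pi^2/8$. This completes the proof of (A).

\head{The case (ii): proof of (B)}
By \eqref{mu}, the conditions $\mu<1$ and $\mu\le2\rho$ read
$\beta<1+(\alpha+\theta)/2$ and $\beta\le1+(\alpha-\theta)/2$. Under the
hypothesis of (B) they hold for both $\theta$ and $-\theta$, and $0<\rho<\mu$.
So \eqref{Z1} applies on both half-lines.

The point $s=-\alpha/\beta$ lies in the strip of \eqref{T} and is a pole of
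$\Gamma(1+\gamma s)$. Thus
\begin{equation}\label{two}
\widetilde T(-\alpha/\beta)=0,\qquad\widetilde T(0)>0 .
\end{equation}
The first relation forces a change of sign. Hence $T$ has exactly one zero $y_0$,
and it is simple. By \eqref{two},
\[
\int_\RR T(y)\,\big[1-\e^{\alpha(y-y_0)/\beta}\big]\,dy>0,
\]
so $T>0$ for $y<y_0$ and $T<0$ for $y>y_0$. With $x_0=\e^{-y_0}$, this says that
$K'>0$ on $(0,x_0)$ and $K'<0$ on $(x_0,\infty)$. Since $K$ tends to $0$ at
infinity, it is positive on $[x_0,\infty)$.

Now let $\beta>\alpha$. If $\alpha>1$, then by \cite[(3.23)]{MLP}
\[
K(0)=\frac{\cos(\theta\pi/(2\alpha))}
{\alpha\sin(\pi/\alpha)\,\Gamma(1-\beta/\alpha)}<0 .
\]
If $\alpha\le1$, then $\eta>0$ and \eqref{zero} gives $K(0^+)=-\infty$. In both
cases $K$ has exactly one zero on $x>0$. It lies in $(0,x_0)$, so it is simple.
This proves (B).

\head{The case (iii): proof of (C)}
For $\rho=1/2$ the hypothesis of (C) is the same as $1/2<\mu<1$, so \eqref{Zd}
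applies. By \eqref{Td}, the relations \eqref{two} hold for $T_d$ as well. As in
case (ii), $T_d$ has exactly one zero $y_0$, which is simple, and $T_d$ is
positive before it and negative after it. This is (C), with $r_0=\e^{-y_0}$.

\section{Concluding discussion}

Together with Yamazato's theorem for $\beta=1$, the statements (A) and (B) give
the number of modes of every probability density found in \cite{MLP}. Suppose for
example that $1<\alpha<2$ and $0<|\theta|<2-\alpha$. As $\beta$ grows from $0$ to
$\alpha$, the number of modes is one up to $\beta_c$, then two, then one at the
single value $\beta=1$, and then two again. By the similarity law, the modes and
the zeros move proportionally to $t^{\beta/\alpha}$.

We finally show that the restrictions in (B) and (C) cannot simply be dropped.
Suppose that the real analytic functions $\Theta_n$ have at most $q$ changes of
sign, and that their transforms converge pointwise in a strip to a function
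$\Psi$. Let the real points $\sigma,\sigma+\varepsilon,\dots,\sigma+q\varepsilon$
lie in that strip. Choose real $c_0,\dots,c_q$, depending on $n$, with
$\max|c_j|=1$ and $\Theta_n(y)\sum_jc_j\e^{-j\varepsilon y}\ge0$. The transform of
a non-negative function is dominated on a vertical line by its value on the real
axis. Passing to a subsequence, we obtain coefficients, not all zero, with
\begin{equation}\label{bdd}
\sup_{u\in\RR}\Big|\sum_{j=0}^qc_j\,\Psi(\sigma+j\varepsilon+iu)\Big|<\infty .
\end{equation}

\medskip\noindent
I. \emph{If $\alpha<2-|\theta|$, the number of changes of sign of $K$ tends to
infinity as $\beta\uparrow2-|\theta|$.} Indeed, take $\theta\le0$, and let $\Psi$
be the right side of \eqref{m} at $\beta=2+\theta$. There $\gamma>1$, and
Stirling's formula gives $|\Psi(\sigma+iu)|\sim C_\sigma|u|^{(1-\gamma)\sigma}$
with $C_\sigma>0$. For any $q$ we can choose all the points $\sigma+j\varepsilon$
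negative. The terms in \eqref{bdd} then grow at distinct positive rates, which is
a contradiction.

\medskip\noindent
II. \emph{If $d\ge4$, $\alpha=2$ and $\beta$ is close to $2$, then $K_d$ changes
sign more than once.} Indeed, the limit $\Psi$ of \eqref{Td} as $\beta\uparrow2$
is a multiple of $\Gamma((d+s)/2)/\Gamma((1+s)/2)$. With $q=1$, $\sigma=0$ and
$\varepsilon=2$, the sum in \eqref{bdd} equals
\[
\Psi(iu)\Big[c_0+c_1\,\frac{d+iu}{1+iu}\Big].
\]
Its modulus grows at least like $|u|^{(d-3)/2}$, again a contradiction.

\medskip
Two questions are left open. We have characterized $\beta_c$ and found its
asymptotics, but we have no closed formula for it. Also, we do not claim that the
bound $1+(\alpha-|\theta|)/2$ is optimal, and we have not counted the zeros for
$\beta$ between this bound and $2-|\theta|$.

\end{document}
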